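\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{exams}[theo]{Examples}
\numberwithin{equation}{section}

\newcommand\Str{\operatorname{\bf Str}}
\newcommand\Set{\mathbf{Set}}
\newcommand\Pos{\mathbf{Pos}}
\newcommand\Met{\mathbf{Met}}
\newcommand\CMet{\mathbf{CMet}}
\newcommand\CPO{\mathbf{CPO}}
\newcommand\Cat{\mathbf{Cat}}
\newcommand\Gpd{\mathbf{Gpd}}
\newcommand\SSet{\mathbf{SSet}}
\newcommand\Gra{\mathbf{Gra}}
\newcommand\cc{\mathcal C}
\newcommand\ce{\mathcal E}
\newcommand\cl{\mathcal L}
\newcommand\cm{\mathcal M}
\newcommand\cs{\mathcal S}
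\newcommand\cv{\mathcal V}
\newcommand\LL{\mathbb L}
\newcommand\NN{\mathbb N}
\newcommand\eps{\varepsilon}

\begin{document}
\title[Enriched Birkhoff theorems]{Enriched Birkhoff theorems with recursively generated terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The enriched Birkhoff theorem of Rosick\'y and Tendas assumes that strong epimorphisms of structures are regular, and its equations involve {\em extended terms}, that is, arbitrary morphisms between free structures. They asked whether their recursively generated terms suffice. We show that the answer is yes for all finitary languages, and for all languages over the usual bases, but no in general: there is a counterexample with countable arities. We also remove the assumption on epimorphisms. For every locally presentable base and every language, the enriched Birkhoff subcategories are the classes defined by equations between recursively generated terms, once terms may descend along regular epimorphisms. Without that rule the assumption cannot be dropped, and we determine the closure properties of the classes defined by standard and by extended equations.
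\end{abstract}
\keywords{Enriched categories, Universal algebra, Terms, Birkhoff variety}
\subjclass{18D20, 03C05, 18C05, 18C35}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Birkhoff's variety theorem~\cite{Bi} matches a syntactic condition on a class of algebras, that of being axiomatized by equations, with closure under products, subalgebras and quotients. It has been carried over to ordered algebras~\cite{Bl}, to categories with algebraic structure~\cite{D}, and to algebras on relational structures~\cite{JMU}. There are also versions over abstract categories~\cite{M,MU}, in which an equation is taken to be a quotient of a free algebra.

Rosick\'y and Tendas~\cite{RT} developed a syntax that makes sense over any locally presentable symmetric monoidal closed category $\cv$. Their function symbols have an input and an output arity, both objects of $\cv$, and their terms are generated by four recursive rules; we call these terms {\em standard}. Given a language $\LL$, a full subcategory of the $\cv$-category $\Str(\LL)$ of structures is an {\em enriched Birkhoff subcategory} if it is closed under products, powers, substructures, and quotients that split in $\cv$. By \cite[Theorems~6.5 and~6.7]{RT} these are the equationally defined classes, with two provisos. The first is the hypothesis
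\begin{equation}\tag{SR}\label{SR}
\text{every strong epimorphism in $\Str(\LL)$ is regular.}
\end{equation}
The second is that equations are taken between {\em extended terms}. These are arbitrary morphisms between free structures, the parametrized operations of~\cite{LP}, and are not defined recursively. Whether standard terms suffice is left open in \cite[Section~1]{RT}. The elimination results of \cite[Section~5]{RT} do not apply here, since they change the language.

The closest subsequent work is due to Tendas~\cite{T}. He added a rule that glues terms along epimorphisms, so that a term need no longer be interpretable in every structure. With it he proved a Birkhoff theorem for finitary languages over $\cv=\Cat$, in which substructures are replaced by strong ones. He asked whether this theorem, and the accompanying description of free structures, hold over more general bases. In the unenriched finitary setting, Kawase~\cite{Ka} has a related theorem for partial Horn theories, with a notion of subobject that depends on a syntactic presentation of the base.

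{\bf Contents of the paper.} Let $\cv$ be locally $\lambda$-presentable as a closed category, let $\LL$ be a $\lambda$-ary language, and let $\lambda\leq\kappa\leq\infty$. Our first result has no further hypothesis. A {\em term with descent} is built from the four rules of~\cite{RT} together with the gluing rule of~\cite{T}, used only for regular epimorphisms. The two kinds of subquotient below are introduced in Definition~\ref{subq}; over $\Set$ both mean a quotient of a subalgebra.

\begin{theoA}[Theorems~\ref{birk-descent} and~\ref{birk-subq}]
A full subcategory $\cl$ of $\Str(\LL)$ is defined by equations between $\kappa$-ary
\begin{enumerate}
\item terms with descent,
\item extended terms,
\item standard terms,
\end{enumerate}
if and only if it is closed under products, powers, $\kappa$-directed colimits and, respectively,
\begin{enumerate}
\item substructures and $\cv$-split quotients,
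\item $\cv$-split subquotients,
\item virtual subquotients.
\end{enumerate}
\end{theoA}

Part (1) keeps the closure conditions of~\cite{RT} and removes both provisos, at the price of one more rule. We prove it for gluing along any suitable class of epimorphisms, and we describe free structures by terms at the same time. This gives the extension to general bases asked for in~\cite{T}, except that we do not confine output arities to a generator.

Our second result settles the question of~\cite{RT}, and shows that the three kinds of classes in Theorem~A are distinct.

\begin{theoB}[Corollary~\ref{answer}, Proposition~\ref{pos} and Theorem~\ref{counter}]\leavevmode
\begin{enumerate}
\item Under \eqref{SR}, every enriched Birkhoff subcategory is defined by equations between standard terms if $\lambda=\aleph_0$. The same holds for every $\lambda$ if $\cv$ is a topos, an abelian category, or one of $\Pos$, $\Met$, $\CMet$, $\omega$-$\CPO$, $\Cat$, $\Gpd$, $\Gra$.
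\item For $\lambda=\aleph_1$ there are a base and a language satisfying \eqref{SR}, and a proper enriched Birkhoff subcategory that satisfies no nontrivial equation between standard terms.
\item Without \eqref{SR}, an enriched Birkhoff subcategory need not be defined by extended equations, even for a finitary language over $\Pos$.
\end{enumerate}
\end{theoB}

Section~\ref{sec-terms} describes the values of terms by a closure property, and Section~\ref{sec-birk} derives Theorem~A from this. Section~\ref{sec-elim} contains the positive part of Theorem~B, and Section~\ref{sec-counter} the counterexamples.

\section{Background notions}

\subsection{Languages and terms}\label{back-terms}

Throughout, $\cv$ is a symmetric monoidal closed category with unit $I$ and internal hom $A^X$, and it is locally $\lambda$-presentable as a closed category~\cite{Ke}. We do not distinguish notationally between a $\cv$-category and its underlying category. The letter $\kappa$ denotes a regular cardinal $\geq\lambda$ or the symbol $\infty$. The full subcategory $\cv_\kappa$ of $\kappa$-presentable objects is dense, contains $I$, and is closed under $\otimes$ and $\kappa$-small colimits. For $\kappa=\infty$ we put $\cv_\kappa=\cv$, closure under $\kappa$-directed colimits is void, and theories may be proper classes.

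We recall the definitions of \cite[Sections~3--5]{RT}. We fix a $\lambda$-ary language $\LL$, that is, a set of symbols $f$ with arities $(X_f,Y_f)$ in $\cv_\lambda$. A structure is an object $A$ with maps $f_A\colon A^{X_f}\to A^{Y_f}$, and homomorphisms are the maps commuting with these. The $\cv$-category $\Str(\LL)$ is locally $\lambda$-presentable, and the forgetful $U\colon\Str(\LL)\to\cv$ is monadic and preserves $\lambda$-filtered colimits \cite[Proposition~3.5]{RT}. We write $F$ for its left adjoint, $T=UF$, and $\eta,\eps$ for the unit and counit; we often omit $U$. A {\em substructure} is a monomorphism of $\Str(\LL)$. A homomorphism is {\em $\cv$-split} if it has a section in $\cv$. Subcategories are always full and replete.

The $\kappa$-ary {\em standard terms} $t:(X,Y)$ and their interpretations $t_A\colon A^X\to A^Y$ are generated as follows, all arities being in $\cv_\kappa$:
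\begin{enumerate}
\item a map $y\colon Y\to X$ is a term $(X,Y)$, interpreted as $A^y$;
\item a symbol $f$ is a term $(X_f,Y_f)$, interpreted as $f_A$;
\item from $t:(X,Y)$ one forms $t^Z:(Z\otimes X,Z\otimes Y)$, interpreted as $(t_A)^Z$;
\item from a $\kappa$-small family $t_j:(X_j,Y_j)$ and $s:(\sum_jY_j,W)$ one forms the term $s(t_J):(\sum_jX_j,W)$, interpreted as $s_A\circ\prod_j(t_j)_A$.
\end{enumerate}
For $a\colon Z\otimes X\to A$, the {\em value} $t_A(a)\colon Z\otimes Y\to A$ is obtained by transposing $a$ to $Z\to A^X$, composing with $t_A$, and transposing back. For $a\colon X\to A$ we take $Z=I$. Note that $t_A$ is the transpose of its value at the evaluation map $A^X\otimes X\to A$.

An {\em extended term} of arity $(X,Y)$ is a homomorphism $FY\to FX$, which we regard as a map $t\colon Y\to TX$. It is $\kappa$-ary if $X,Y\in\cv_\kappa$. Its value $t_A(a)$ is the transpose of $a^\sharp t$, where $a^\sharp\colon FX\to A^Z$ is the homomorphism induced by $a$. A standard term $t$ has the same interpretation as the extended term $t_{FX}(\eta_X)$, and we call an extended term {\em standard} if it arises in this way from an $\infty$-ary standard term. An equation $(s=t)$ holds in $A$ if $s_A=t_A$. A class defined by extended $\kappa$-ary equations is closed under products, powers and $\kappa$-directed colimits \cite[Proposition~6.1]{RT}. An enriched Birkhoff subcategory closed under $\kappa$-directed colimits is called {\em $\kappa$-Birkhoff}.

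\subsection{Free structures}

A structure on $A$ amounts to a map $\xi_A\colon HA\to A$, where
\[ HA=\textstyle\sum_{f\in\LL}A^{X_f}\otimes Y_f. \]
The functor $H$ preserves $\lambda$-filtered colimits, so free structures are given by Ad\'amek's chain~\cite{A}. For $u\colon Y\to TX$ put
\[ u^+=[\eta_X,\ \xi_{FX}\circ Hu]\colon X+HY\longrightarrow TX. \]
The chain has $W_0=0$, $W_{\alpha+1}=X+HW_\alpha$, and colimits at limit ordinals. It carries a cocone $w_\alpha\colon W_\alpha\to TX$ with $w_{\alpha+1}=w_\alpha^+$. Both $w_\lambda$ and $[\eta_X,\xi_{FX}]\colon X+HTX\to TX$ are invertible.

\begin{lemma}\label{refl}
Let $\cl\subseteq\Str(\LL)$ be closed under products, powers and strong subobjects. Then each $FX$ has an epimorphic reflection $\rho_X\colon FX\to F'X$ into $\cl$. An extended equation $(s=t)$ with input arity $X$ holds in $\cl$ if and only if $\rho_Xs=\rho_Xt$. If $\cl$ is closed under $\kappa$-directed colimits, then $F'\colon\cv\to\Str(\LL)$ preserves $\kappa$-filtered colimits.
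\end{lemma}
\begin{proof}
A locally presentable category is cowellpowered and has (epi, strong mono) factorizations \cite[1.58, 1.61]{AR}, so $\cl$ is epireflective \cite[16.8]{AHS}. If $(s=t)$ holds in $F'X$, evaluating at $\rho_X\eta_X$ gives $\rho_Xs=\rho_Xt$. The converse holds because each $a^\sharp\colon FX\to A^Z$ with $A\in\cl$ factors through $\rho_X$. Finally, $F'\colon\cv\to\cl$ is a left adjoint.
\end{proof}

\section{Terms and virtual substructures}\label{sec-terms}

The values of standard terms need not be the maps into an actual substructure. They do form a subalgebra of the many-sorted algebra~\cite{BL} whose elements of sort $Y$ are the maps $Y\to A$. We now make this precise.

\begin{defi}
A {\em $\kappa$-virtual substructure} of $A$ is a class $\cs$ of maps $Y\to A$, with $Y\in\cv_\kappa$, such that:
\begin{enumerate}
\item[(V1)] $uy\in\cs$ whenever $u\in\cs$ and $y$ is a map of $\cv_\kappa$;
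\item[(V2)] $[u_j]_j\colon\sum_jY_j\to A$ is in $\cs$ for each $\kappa$-small family of maps $u_j\in\cs$;
\item[(V3)] $f_A(a)\in\cs$ whenever $f\in\LL$, $Z\in\cv_\kappa$, and $a\colon Z\otimes X_f\to A$ is in $\cs$.
\end{enumerate}
For $\kappa=\infty$ we speak of a {\em virtual substructure}.
\end{defi}

For $\kappa=\infty$, and given (V1) and (V2), condition (V3) is equivalent to
\begin{enumerate}
\item[(V3$'$)] $\xi_A\circ Hu\in\cs$ whenever $u\in\cs$.
\end{enumerate}
Indeed, the $f$-component of $\xi_A\circ Hu$ is $f_A(u\circ\mathrm{ev})$, and $f_A(a)$ factors through $\xi_A\circ Ha$.

\begin{lemma}\label{virtual}\leavevmode
\begin{enumerate}
\item For $a\colon X\to A$ with $X\in\cv_\kappa$, the values at $a$ of the $\kappa$-ary standard terms form a $\kappa$-virtual substructure containing $a$.
\item If $\cs$ is a virtual substructure of $A$, if $t:(X,Y)$ is a standard term, and if $a\colon Z\otimes X\to A$ is in $\cs$, then $t_A(a)\in\cs$.
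\end{enumerate}
Hence the standard extended terms $Y\to TX$ form the least virtual substructure of $FX$ containing $\eta_X$.
\end{lemma}
\begin{proof}
(1) The identity term has value $a$. The three conditions are witnessed by the terms $y(t)$, $\mathrm{id}(t_J)(\nabla)$ and $f^Z(t)$, where $\nabla\colon\sum_jX\to X$ is the codiagonal.

(2) We use induction on $t$, for all $Z$ at once. Rules (1) and (2) are covered by (V1) and (V3). For $t^{Z'}$, apply the inductive hypothesis with $Z\otimes Z'$. For $s(t_J)$, restrict $a$ to the summands $Z\otimes X_j$, apply the $t_j$, use (V2), and then apply $s$.
\end{proof}

In particular, if $u\colon Y\to TX$ is standard then so is $u^+$. The next two lemmas bound the size of the arities.

\begin{lemma}\label{small}
Let $t\colon Y\to TX$ be an extended term and let $y\colon Y'\to Y$ with $Y'\in\cv_\kappa$. Then $ty=Tx\circ t'$ for some $x\colon X'\to X$ with $X'\in\cv_\kappa$ and some $t'\colon Y'\to TX'$. If $t$ is standard, $t'$ can be chosen to be a $\kappa$-ary standard term. In particular, a standard extended term with arities in $\cv_\kappa$ is a $\kappa$-ary standard term.
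\end{lemma}
\begin{proof}
Assume $\kappa<\infty$, the other case being trivial. The first claim holds because $T$ preserves $\kappa$-filtered colimits. For the second, let $\cs$ consist of the $t$ for which a $\kappa$-ary standard $t'$ can be found for every $y$. It contains $\eta_X$ and satisfies (V1).

A map $Y'\to\sum_jY_j$ factors through a $\kappa$-small sum of maps $Y_j'\to Y_j$ with $Y_j'\in\cv_\kappa$. Rule (4), with $X'=\sum_jX_j'$, then gives (V2). A map $Y'\to Z\otimes Y_f$ factors through $z\otimes Y_f$ for some $z\colon Z'\to Z$ with $Z'\in\cv_\kappa$. If $a(z\otimes X_f)=Tx\circ t'$, then $f_{FX}(a)(z\otimes Y_f)=Tx\circ f^{Z'}(t')$, which gives (V3). Now apply Lemma~\ref{virtual}. For the last claim take $y=1_Y$ and note that $Tx\circ t'$ is the term $t'(x)$.
\end{proof}

\begin{lemma}\label{reduce}
Let $\cl$ be as in Lemma~\ref{refl} and closed under $\kappa$-directed colimits. Every extended equation that holds in $\cl$ is a consequence of extended $\kappa$-ary equations that hold in $\cl$. The same is true of standard equations.
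\end{lemma}
\begin{proof}
Let $\kappa<\infty$, and let $s,t\colon Y\to TX$ satisfy $\rho_Xs=\rho_Xt$. The maps $y\colon Y'\to Y$ with $Y'\in\cv_\kappa$ are jointly epimorphic, so $(s=t)$ follows from the equations $(sy=ty)$. By Lemma~\ref{small} write $sy=Tx\circ s'$ and $ty=Tx\circ t'$, with a common $x\colon X'\to X$. Since $UF'X$ is the $\kappa$-filtered colimit of the objects $UF'X'$, we can enlarge $X'$ so that $\rho_{X'}s'=\rho_{X'}t'$. Then $(s'=t')$ holds in $\cl$ and implies $(sy=ty)$.
\end{proof}

We now add a fifth rule. It is the gluing rule of \cite[Section~3]{T}, for the generator $\cv_\kappa$, separated from superposition. Let $\Gamma$ be a class of epimorphisms between objects of $\cv_\kappa$ that contains all regular epimorphisms between such objects and is closed under $Z\otimes-$ for $Z\in\cv_\kappa$. The regular epimorphisms, the strong epimorphisms, and all epimorphisms between objects of $\cv_\kappa$ are three possible choices.

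\begin{defi}
The {\em $\Gamma$-terms} are generated by the $\kappa$-ary rules (1)--(4) of Section~\ref{back-terms} together with:
\begin{enumerate}
\item[(5)] from $t:(X,P)$ and $e\colon P\to Q$ in $\Gamma$ one forms $t/e:(X,Q)$.
\end{enumerate}
A term formed by (1)--(4) is {\em interpretable} in $A$ if its constituents are. The term $t/e$ is interpretable in $A$ if $t$ is and $t_A$ factors through the monomorphism $A^e\colon A^Q\to A^P$; the factorization is then $(t/e)_A$. An equation holds in $A$ if both sides are interpretable and have the same interpretation. When $\Gamma$ consists of the regular epimorphisms we speak of {\em terms with descent}.
\end{defi}

As in \cite{T}, a substructure is {\em $\Gamma$-strong} if its underlying map is right orthogonal to $\Gamma$. If $\Gamma$ consists of strong epimorphisms, every substructure is $\Gamma$-strong. The point of rule (5) is that it turns virtual substructures into actual ones.

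\begin{lemma}\label{represent}
Let $\cs$ be a $\kappa$-virtual substructure of $A$ such that $u\in\cs$ whenever $ue\in\cs$ and $e\in\Gamma$. Then there is a $\Gamma$-strong substructure $m\colon M\to A$ such that $\cs$ consists of the maps with domain in $\cv_\kappa$ that factor through $m$.
\end{lemma}
\begin{proof}
Put $\mu=\kappa$ if $\kappa<\infty$, and $\mu=\lambda$ otherwise. The members of $\cs$ with domain in $\cv_\mu$ are closed in $\cv_\mu/A$ under $\mu$-small coproducts and coequalizers. They therefore form a $\mu$-filtered diagram; let $m\colon M\to A$ be its colimit. A map with domain in $\cv_\mu$ factors through $m$ if and only if it is in $\cs$.

Suppose that $my=my'$ for $y,y'\colon Y\to M$ with $Y\in\cv_\mu$. Both maps factor through one member of the diagram, and the coequalizer of the two factorizations is again in the diagram. So $y=y'$, and $m$ is a monomorphism. If $\kappa=\infty$, every member of $\cs$ factors through $m$, by density of $\cv_\lambda$. Moreover $m\in\cs$ in that case, since $M$ is a regular quotient of the coproduct of the diagram. So $\cs$ is as described for every $\kappa$.

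By (V3), the map $f_A\circ m^{X_f}$ factors through the monomorphism $m^{Y_f}$ after composition with any $Z\to M^{X_f}$, $Z\in\cv_\kappa$. By density it factors through $m^{Y_f}$, so $M$ is a substructure. The hypothesis on $\cs$ says that $m$ is right orthogonal to $\Gamma$.
\end{proof}

\section{Enriched Birkhoff subcategories}\label{sec-birk}

\subsection{Terms with descent}

We start with the closure properties. The following is essentially contained in \cite[Section~4]{T}; we give the argument because our assumptions on $\Gamma$ are different.

\begin{propo}\label{sound}
The interpretation of a $\Gamma$-term commutes with homomorphisms between structures in which it is interpretable. Interpretability of a $\Gamma$-term, and satisfaction of an equation between $\Gamma$-terms, are preserved by products, powers, $\kappa$-directed colimits, $\Gamma$-strong substructures and $\cv$-split quotients.
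\end{propo}
\begin{proof}
We use induction on terms; only $t/e$, with $t:(X,P)$ and $e\colon P\to Q$, needs attention. It commutes with homomorphisms $A\to B$ because $t$ does and $B^e$ is a monomorphism. Powers by $X$, $P$ and $Q$ commute with products, powers and $\kappa$-directed colimits. So $t/e$ is interpreted in any of these by the product, power or colimit of the given interpretations.

If $m\colon A\to B$ is $\Gamma$-strong, it is right orthogonal to $Z\otimes e$ for all $Z\in\cv_\kappa$. Hence $A^Q\cong A^P\times_{B^P}B^Q$, and if $t_B$ factors through $B^e$ then $t_A$ factors through $A^e$. If $q\colon A\to B$ has a section $j$ in $\cv$, then
\[ t_B=q^P\,t_A\,j^X=B^e\,q^Q\,(t/e)_A\,j^X. \]
Equations are preserved in the last two cases because powers of $m$ are monomorphisms and powers of $q$ are split epimorphisms.
\end{proof}

\begin{theo}\label{birk-descent}
A subcategory $\cl$ of $\Str(\LL)$ is defined by equations between $\Gamma$-terms if and only if it is closed under products, powers, $\Gamma$-strong substructures, $\cv$-split quotients and $\kappa$-directed colimits. In particular, the enriched $\kappa$-Birkhoff subcategories are precisely the classes defined by equations between $\kappa$-ary terms with descent.
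\end{theo}
\begin{proof}
Necessity is Proposition~\ref{sound}. Conversely, let $\cl$ have these closure properties. The right adjoint $U$ preserves strong monomorphisms, so strong subobjects are $\Gamma$-strong and Lemma~\ref{refl} applies. Fix $X\in\cv_\kappa$ and put $\eta'=\rho_X\eta_X$. Call a $\Gamma$-term $t:(X,Y)$ {\em admissible} if it is interpretable in every member of $\cl$, and then put
\[ |t|=t_{F'X}(\eta')\colon Y\longrightarrow F'X. \]
For $B\in\cl$, the evaluation map induces a homomorphism $b\colon F'X\to B^{(B^X)}$. By Proposition~\ref{sound} and its proof, $t_B$ is the transpose of $b|t|$. It follows that, for admissible $s$ and $t$:
\begin{enumerate}
\item[(i)] if $|s|=|t|$, then $(s=t)$ holds in $\cl$;
\item[(ii)] if $|t|=ue$ with $e\in\Gamma$, then $t/e$ is admissible and $|t/e|=u$.
\end{enumerate}
As in Lemma~\ref{virtual}(1), the maps $|t|$ form a $\kappa$-virtual substructure of $F'X$. By (ii) and Lemma~\ref{represent}, they are the maps factoring through some $\Gamma$-strong substructure $m\colon M\to F'X$. Now $M\in\cl$ and $\eta'$ factors through $m$. Since $F'X$ is free in $\cl$, the monomorphism $m$ has a section and is thus invertible. Therefore:
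\begin{enumerate}
\item[(iii)] every map $Y\to F'X$ with $Y\in\cv_\kappa$ is $|t|$ for some admissible $t$.
\end{enumerate}

Let $A$ satisfy all equations between $\Gamma$-terms that hold in $\cl$, and let $a\colon X\to A$. By (i) and (iii), the assignment $|t|\mapsto t_A(a)$ is a well-defined function from maps $Y\to F'X$ to maps $Y\to A$. It is natural in $Y\in\cv_\kappa$, as $|y(t)|=|t|y$. By density it is given by composition with a map $h\colon F'X\to A$, and $h\eta'=a$. For $u=|t|\colon Z\otimes X_f\to F'X$ we have
\[ h\circ f_{F'X}(u)=h\circ|f^Z(t)|=f_A(t_A(a))=f_A(hu), \]
so $h$ is a homomorphism. It is the only one extending $a$, since $\rho_X$ is an epimorphism.

For $\kappa<\infty$, write $UA$ as a $\kappa$-filtered colimit of objects of $\cv_\kappa$. The functor $F'$ preserves this colimit, so the homomorphisms just constructed assemble to one $F'UA\to A$ extending the identity. For $\kappa=\infty$ take $X=UA$ directly. In either case $A$ is a $\cv$-split quotient of $F'UA$, so $A\in\cl$.
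\end{proof}

Items (i) and (iii) of the proof describe the free structures.

\begin{coro}
Let $\cl$ be as in Theorem~\ref{birk-descent} and let $X,Y\in\cv_\kappa$. The maps $Y\to F'X$ are in bijection with the $\Gamma$-terms of arity $(X,Y)$ that are interpretable throughout $\cl$, taken modulo the equations that hold in $\cl$. In particular, the extended $\kappa$-ary terms are the $\kappa$-ary terms with descent that are interpretable in all structures, modulo equality of interpretations.\qed
\end{coro}

\subsection{Extended and standard terms}

If terms must be interpretable everywhere, the closure conditions have to be strengthened. For maps $h,q$ of $\cv$ with the same domain, write $\ker h\leq\ker q$ if $q$ coequalizes the kernel pair of $h$.

\begin{defi}\label{subq}
Let $A$ and $B$ be structures.
\begin{enumerate}
\item $A$ is a {\em $\cv$-split subquotient} of $B$ if there are homomorphisms $h\colon C\to B$ and $q\colon C\to A$ such that $q$ is $\cv$-split and $\ker h\leq\ker q$.
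\item $A$ is a {\em virtual subquotient} of $B$ if there is a virtual substructure $\cs$ of $B\times A$ that contains a map of the form $(b,1_A)$ and is single-valued, in the sense that $(x,a),(x,a')\in\cs$ implies $a=a'$.
\end{enumerate}
\end{defi}

Substructures and $\cv$-split quotients are $\cv$-split subquotients: take $q=1$, respectively $h=1$. A $\cv$-split subquotient is a virtual one: take for $\cs$ the maps that factor through $(h,q)$.

\begin{theo}\label{birk-subq}
Let $\cl$ be a subcategory of $\Str(\LL)$.
\begin{enumerate}
\item $\cl$ is defined by extended $\kappa$-ary equations if and only if it is closed under products, powers, $\kappa$-directed colimits and $\cv$-split subquotients.
\item $\cl$ is defined by standard $\kappa$-ary equations if and only if it is closed under products, powers, $\kappa$-directed colimits and virtual subquotients.
\end{enumerate}
\end{theo}
\begin{proof}
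For necessity only subquotients need to be considered. Let $(s=t)$ have input arity $X$ and hold in $B$, and let $a\colon Z\otimes X\to A$. In case (1), write $a=qc$. Then
\[ h\,s_C(c)=s_B(hc)=t_B(hc)=h\,t_C(c), \]
so $q\,s_C(c)=q\,t_C(c)$, that is, $s_A(a)=t_A(a)$. In case (2) we have $(ba,a)\in\cs$. By Lemma~\ref{virtual}(2), $\cs$ contains $(s_B(ba),s_A(a))$ and $(t_B(ba),t_A(a))$. The first components agree, hence so do the second ones.

For sufficiency, $\cl$ is closed under substructures, so Lemmas~\ref{refl} and~\ref{reduce} apply. Let $A$ satisfy the $\kappa$-ary equations of the given kind that hold in $\cl$. It then satisfies the $\infty$-ary ones too. With $X=UA$, this yields
\begin{equation}\label{implication}
\rho_Xs=\rho_Xt\quad\Longrightarrow\quad\eps_As=\eps_At
\end{equation}
for all extended, respectively standard, terms $s,t\colon Y\to TX$. In case (1) this says $\ker\rho_X\leq\ker\eps_A$, so $A$ is a $\cv$-split subquotient of $F'X$. In case (2), the maps $(\rho_Xt,\eps_At)$ with $t$ standard are the values of the standard terms at $(\rho_X\eta_X,1_A)$. They form a virtual substructure of $F'X\times A$, which is single-valued by \eqref{implication}. So $A$ is a virtual subquotient of $F'X$. In both cases $A\in\cl$.
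\end{proof}

\begin{rem}\label{recover}
Assume \eqref{SR}, and let $h,q$ be as in Definition~\ref{subq}(1). Factor $h$ as a regular epimorphism $C\to M$ followed by a monomorphism. Then $q$ factors through $M$, so $A$ is a $\cv$-split quotient of a substructure of $B$. Thus Theorem~\ref{birk-subq}(1) contains \cite[Theorems~6.5 and~6.7]{RT}.
\end{rem}

\section{Elimination of extended terms}\label{sec-elim}

We now ask when extended equations can be replaced by standard ones in the same language. The successor steps of the chain $W_\alpha$ preserve standard terms, so the difficulty lies at limit ordinals. In two important situations it does not arise.

\begin{propo}\label{all-standard}\leavevmode
\begin{enumerate}
\item If $\lambda=\aleph_0$, every extended term with finitely presentable output arity is standard.
\item Suppose that $\cv$ is infinitary extensive, that each of its objects is a coproduct of connected objects, and that each $(-)^{X_f}$ preserves coproduct injections. Then every extended term is standard.
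\end{enumerate}
\end{propo}
\begin{proof}
(1) The maps $w_n$ are standard for finite $n$, since $w_0$ is and $w_{n+1}=w_n^+$. Every map from a finitely presentable object to $TX\cong W_\omega$ factors through some $w_n$.

(2) Write $TX=\sum_iC_i$ with each $C_i$ connected. By extensivity, the coproduct injections into $TX$ are the inclusions of subsums. We show by induction that $w_\alpha$ is a standard coproduct injection. This is clear for $w_0$. The functor $H$ preserves coproduct injections, and $w_{\alpha+1}=w_\alpha^+$ is $X+Hw_\alpha$ followed by an isomorphism; this settles successors. At a limit ordinal $\gamma$, the object $W_\gamma$ is the subsum formed by those $C_i$ that occur in some $W_\alpha$ with $\alpha<\gamma$. So $w_\gamma$ is standard by (V1) and (V2). Every extended term factors through $w_\lambda$.
\end{proof}

By (1) and Lemma~\ref{small}, every morphism of the Lawvere theory of a finitary language is a finitary standard term.

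In general we replace colimits by coproducts. Define maps $e_\alpha\colon S_\alpha\to W_\alpha$ by $e_0=1_0$, by $e_{\alpha+1}=X+He_\alpha$, and at limit ordinals by
\[ e_\gamma\colon S_\gamma=\textstyle\sum_{\alpha<\gamma}S_\alpha\xrightarrow{\ \sum e_\alpha\ }\sum_{\alpha<\gamma}W_\alpha\longrightarrow W_\gamma, \]
where the last map is the canonical regular epimorphism. By induction, each $w_\alpha e_\alpha$ is standard. We need $e_\lambda$ to be sufficiently surjective.

\begin{defi}
A map $e\colon S\to W$ of $\cv$ {\em reflects kernels} if $\ker(he)\leq\ker(ge)$ implies $\ker h\leq\ker g$, for all maps $h,g$ with domain $W$.
\end{defi}

This holds if every pullback of $e\times e$ is an epimorphism, since the kernel pair of $he$ then covers that of $h$. It also holds for every regular epimorphism $e$ if strong epimorphisms in $\cv$ are regular. Indeed, write $h=mp$ with $p$ a regular epimorphism and $m$ a monomorphism. Then $pe$ is a regular epimorphism, so $ge$ factors through $pe$, and $g$ factors through $p$.

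The following lemma extracts information about $H$ from \eqref{SR}.

\begin{lemma}\label{SR-epi}
Assume \eqref{SR}, and let $X$ underlie a structure. Let $e\colon S\to W$ be a strong epimorphism of $\cv$ for which there exist maps $X\to S$ and $W\to X$. Then $X+He$ is an epimorphism.
\end{lemma}
\begin{proof}
Let $u,v\colon X+HW\to D$ be the cokernel pair of $X+He$. They agree on $X$; write $u',v'$ for their restrictions to $HW$. There are maps
\[ d\colon D\to X+HW\to X+HX\to X\to S\qquad\text{and}\qquad W\to X\to D. \]
By the second, the injection $\iota\colon D\to W+D$ is a split monomorphism. Put $p=[1,ed]\colon W+D\to W$, a split epimorphism. Let $B_u$ and $B_v$ be the structures on $W+D$ given by $\iota\, u'\,Hp$ and $\iota\, v'\,Hp$. Let $C$ be the structure on $S+D$ given by
\[ H(S+D)\xrightarrow{H[1,d]}HS\xrightarrow{u'He\,=\,v'He}D\longrightarrow S+D. \]
Then $e+D$ is a homomorphism both from $C$ to $B_u$ and from $C$ to $B_v$.

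The map $e+D$ is a strong epimorphism in $\cv$. It is thus one in $\Str(\LL)$, because $U$ preserves monomorphisms and a factorization of a homomorphism through a substructure is a homomorphism. By \eqref{SR}, $C\to B_u$ is the coequalizer of its kernel pair, which is also coequalized by $C\to B_v$. The induced homomorphism $B_u\to B_v$ is the identity of $W+D$, since $e+D$ is an epimorphism. Hence $\iota\,u'\,Hp=\iota\,v'\,Hp$, and so $u'=v'$.
\end{proof}

As in \cite[Appendix~A]{RT}, given a factorization system $(\ce,\cm)$ on $\cv$, we call it {\em enriched} if $\ce$ is closed under all $Z\otimes-$, and we call an object $Z$ {\em $\ce$-stable} if $(-)^Z$ preserves $\ce$.

\begin{theo}\label{elim}
In each of the following cases, every class defined by extended $\kappa$-ary $\LL$-equations is defined by standard $\kappa$-ary $\LL$-equations:
\begin{enumerate}
\item $\lambda=\aleph_0$;
\item the hypotheses of Proposition~\ref{all-standard}(2) hold;
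\item $\cv$ has an enriched factorization system $(\ce,\cm)$ such that the maps in $\cm$ are monomorphisms, the maps in $\ce$ reflect kernels, and all $X_f$ are $\ce$-stable;
\item every epimorphism in $\cv$ is regular, and \eqref{SR} holds.
\end{enumerate}
\end{theo}
\begin{proof}
An equation is equivalent to its restrictions along the maps from $\lambda$-presentable objects to its output arity. So (1) and (2) follow from Proposition~\ref{all-standard} and Lemma~\ref{small}.

In the other cases, let $\cl$ be the class in question and let $A$ satisfy the standard $\kappa$-ary equations that hold in $\cl$. Put $X=UA$. By Lemma~\ref{reduce}, implication \eqref{implication} holds for standard $s$ and $t$. We claim that $e_\lambda$ reflects kernels. In case (3), the class $\ce$ contains the regular epimorphisms and is closed under composition, coproducts and $H$, so it contains every $e_\alpha$. In case (4), every $e_\alpha$ is an epimorphism. This is clear for $\alpha\leq1$ and at limit steps. The other successor steps follow from Lemma~\ref{SR-epi}, since for $\alpha\geq1$ there are maps $X\to S_\alpha$ and $W_\alpha\to TX\to X$. This proves the claim.

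Let $e=w_\lambda e_\lambda$ and let $k_1,k_2$ be the kernel pair of $\rho_Xe$. The terms $ek_1$ and $ek_2$ are standard, so \eqref{implication} gives $\ker(\rho_Xe)\leq\ker(\eps_Ae)$. Hence $\ker\rho_X\leq\ker\eps_A$. So $A$ is a $\cv$-split subquotient of $F'X$, and $A\in\cl$ by Theorem~\ref{birk-subq}(1).
\end{proof}

\begin{exams}\label{bases}\leavevmode
\begin{enumerate}
\item Case (2) applies to every language over $\Set$, $\Pos$, $\omega$-$\CPO$, $\Cat$, $\Gpd$, $\SSet$, and over the categories $\Met$ and $\CMet$ of (complete) metric spaces with distance $\infty$ allowed. In each of these, two elements of $(A+B)^X$ in the same connected component send each component of $X$ to the same summand. So $A^X$ is a union of components of $(A+B)^X$.
\item Case (3) applies to every language over the category $\Gra$ of graphs, with $\ce$ the maps that are surjective on vertices. Indeed, all functions between the vertex sets are vertices of $A^X$. Over a base whose strong epimorphisms are regular, it applies when the input arities are stable for regular epimorphisms. It also applies to discrete input arities whenever the maps $e$ with $\cv(I,e)$ surjective are the left class of a proper enriched factorization system. These are the settings of the two corollaries in \cite[Appendix~A]{RT}.
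\item Every epimorphism is regular in a topos and in an abelian category. So under \eqref{SR} case (4) applies to these, whatever the monoidal structure.
\end{enumerate}
\end{exams}

Together with Remark~\ref{recover}, we obtain the positive half of the answer to the question of~\cite{RT}.

\begin{coro}\label{answer}
Assume \eqref{SR} and one of the conditions of Theorem~\ref{elim}. Then the enriched $\kappa$-Birkhoff subcategories of $\Str(\LL)$ are precisely the classes defined by standard $\kappa$-ary equations.\qed
\end{coro}

\section{Counterexamples}\label{sec-counter}

\subsection{Extended terms do not suffice}

An equation may make an operation applicable to new arguments, and extended terms cannot refer to the results.

\begin{propo}\label{pos}
There are a finitary language over $\Pos$ and an enriched $\aleph_0$-Birkhoff subcategory that is not defined by extended equations.
\end{propo}
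\begin{proof}
Let $\mathbf2$ and $\mathbf3=\{0<1<2\}$ be chains, let $P=\{0<1\}+\{1'<2\}$, and let $e\colon P\to\mathbf3$ be the regular epimorphism identifying $1$ and $1'$. Take symbols $p:(0,P)$ and $f:(\mathbf2,1)$. A structure thus has constants $p_0\leq p_1$ and $p_{1'}\leq p_2$, and a monotone operation $f(x,y)$ defined for $x\leq y$. Let $\cl$ consist of the structures in which
\[ p_1=p_{1'}\qquad\text{and}\qquad f(p_0,p_2)=f(p_0,p_1). \]
This is an equation between two terms built from $p/e$, so $\cl$ is $\aleph_0$-Birkhoff.

Consider the following structures, where $\iota_1,\iota_2$ are coproduct injections:
\begin{itemize}
\item $A=\mathbf3$, with $p=e$ and $f(x,y)=y$;
\item $C=P+\mathbf3$, with $p=\iota_1$ and $f(x,y)=\iota_2q(y)$, where $q=[e,1]\colon C\to\mathbf3$;
\item $B=\mathbf3+\mathbf3$, with $p=\iota_1e$ and $f(x,y)=\iota_2\nabla(y)$, except that $f(\iota_10,\iota_12)=\iota_21$.
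\end{itemize}
The last operation is monotone, since the pairs strictly below $(0,2)$ are $(0,0)$ and $(0,1)$, and those strictly above it are $(1,2)$ and $(2,2)$. The map $q\colon C\to A$ is a $\cv$-split homomorphism. The map $h=e+\mathbf3\colon C\to B$ is a homomorphism because $0\not\leq2$ in $P$. As $q=\nabla h$, the structure $A$ is a $\cv$-split subquotient of $B$. But $B\in\cl$ and $A\notin\cl$, so Theorem~\ref{birk-subq}(1) applies.
\end{proof}

\subsection{Standard terms do not suffice, even under (SR)}

\begin{theo}\label{counter}
There are a base $\cv$, locally $\aleph_1$-presentable as a closed category, and an $\aleph_1$-ary language $\LL$ with two symbols such that:
\begin{enumerate}
\item every strong epimorphism in $\Str(\LL)$ is regular;
\item there is a proper subcategory $\cl$ of $\Str(\LL)$, defined by one extended $\aleph_1$-ary equation, such that every standard equation that holds in $\cl$ holds in all structures.
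\end{enumerate}
\end{theo}

Thus $\cl$ is an enriched Birkhoff subcategory that is not defined by standard equations of any arity. The base is made for the purpose. It has a relation $R$ on sequences, which will be the domain of an operation. Certain sequences belong to $R$ in every structure, but only by a transfinite induction that standard terms cannot follow. At the same time, quotients of structures create no new members of $R$.

{\bf The base.} Put $\Omega=\omega+\omega$ and $\alpha^+=\min(\alpha+1,\Omega)$. For a sequence $w=(w_i)_{i\in\NN}$ let $\sigma w=(w_{i+1})_i$, and for infinite $J\subseteq\NN$ let $w|J$ be the subsequence indexed by $J$. An object of the category $\cc$ is a set $C$ with a {\em rank} function $r\colon C^\NN\to\{\alpha\mid\alpha\leq\Omega\}$ and a subset $R=R_C\subseteq C^\NN$, subject to:
\begin{enumerate}
\item[$(*)$] $w\in R$ whenever there are pairwise disjoint infinite sets $J_0,J_1,\ldots$ such that $r(w|J_n)\geq\omega+n$ for all $n$.
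\end{enumerate}
Morphisms are the functions $h$ with $r(hw)\geq r(w)$ and $hR\subseteq R$.

In terms of $R$ and the relations $r\geq\alpha$, for successor ordinals $\alpha<\Omega$, the objects are the models of a universal Horn theory with countable arities and premises. So $\cc$ is locally $\aleph_1$-presentable \cite[5.30]{AR}, and its limits and $\aleph_1$-filtered colimits are those of relational structures. A coproduct is a disjoint union in which a sequence keeps its rank if it lies in one summand, and has rank $0$ otherwise. Its relation $R$ consists of the sequences in the relation of some summand, together with those forced by $(*)$. The functor $C\mapsto R_C$ is represented by the $\aleph_1$-presentable object $G=(\NN,\ r=0,\ R=\{\mathrm{id}\})$.

Let $NC$ be the set $C$ with the same relation $R$ and with the rank
\[ r_{NC}(w)=r_C(\sigma w)^+. \]
It satisfies $(*)$, as one sees by applying $(*)$ in $C$ to the sets $J_{n+1}\setminus\{\min J_{n+1}\}$. The functor $N\colon\cc\to\cc$ preserves limits, since $(-)^+$ preserves infima. It preserves $\aleph_1$-filtered colimits, since its relations are countable conjunctions of the original ones. So it has a left adjoint $P$ \cite[1.66]{AR}, and $P$ preserves $\aleph_1$-presentable objects.

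Graded sets $\Set^\NN$, with the convolution product $(S*S')_n=\sum_{i+j=n}S_i\times S'_j$, act on $\cc$ by $S\bullet C=\sum_nS_n\cdot P^nC$. We let $\cv=\Set^\NN\times\cc$ be the square-zero extension for this action:
\[ (S,C)\otimes(S',C')=(S*S',\ S\bullet C'+S'\bullet C). \]
An iterated product of objects $(S^i,C^i)$ has second component $\sum_i(\mathop{*}_{j\neq i}S^j)\bullet C^i$. So the associativity and symmetry constraints, and their coherence, come from those of $*$ and $\bullet$. The unit is $I=(\delta_0,0)$, where $\delta_n$ is a point in degree $n$. The tensor product preserves colimits in each variable, and it preserves $\aleph_1$-presentable objects. Hence $\cv$ is symmetric monoidal closed, and locally $\aleph_1$-presentable as a closed category.

{\bf The language.} Put $D=(\delta_1,0)$ and $E=(0,G)$. The adjunction $P\dashv N$ and the equality $R_{NC}=R_C$ give
\[ (S,C)^D=\big((S_{n+1})_n,\ NC\big),\qquad (S,C)^E=\big((R_C)_n,\ 1\big). \]
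Let $\LL$ have the symbols $f:(D,I)$ and $g:(E,I)$. A structure is then an object $(S,C)$ with morphisms of $\cc$
\[ f\colon NC\to C,\qquad c\colon1\to C, \]
and functions $f\colon S_{n+1}\to S_n$ and $g_n\colon R_C\to S_n$ for $n\in\NN$. Here $c$ is the second component of $g$. Call a sequence $w$ in $C$ {\em deep} if $w_i\in f^{i+1}(C)$ for all $i$.

\begin{lemma}\label{deep}
In any structure, a sequence with a deep subsequence belongs to $R$.
\end{lemma}
\begin{proof}
A deep sequence $w$ can be written as $fu$ with $\sigma u$ deep, and then $r(w)\geq r(\sigma u)^+$. So the least rank $\alpha$ of a deep sequence satisfies $\alpha\geq\alpha^+$, which means that $\alpha=\Omega$. Subsequences of deep sequences are deep. Now split the given deep subsequence into infinitely many subsequences and apply $(*)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}(1)]
Let $h\colon(S,C)\to(S',C')$ be a homomorphism. We make its set-theoretic image into a substructure. The set $M=h(C)$ is closed under $f$. Call $w\in M^\NN$ {\em $n$-good} if at least one of the following holds:
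\begin{enumerate}
\item[(a)] $w=hu$ for some $u$ with $r_C(u)\geq\omega+n$;
\item[(b)] $w_i\in f^n(M)$ for all but finitely many $i$.
\end{enumerate}
Every sequence is $0$-good, and $(n+1)$-good sequences are $n$-good. Put
\[ s(w)=\sup\{\omega+n\mid w\text{ is $n$-good}\},\qquad r_M=\min(r_{C'},s),\qquad R_M=hR_C. \]

We check $(*)$ for $M$. Suppose that $r_M(w|J_n)\geq\omega+n$ for all $n$, so that $w|J_n$ is $n$-good. If (a) applies for infinitely many $n$, choose the corresponding lifts on these disjoint sets $J_n$ and lift the other entries of $w$ arbitrarily. The resulting lift of $w$ is in $R_C$ by $(*)$. Otherwise (b) applies for infinitely many $n$. Then there are $i_0<i_1<\cdots$ with $w_{i_k}\in f^{k+1}(M)=h(f^{k+1}(C))$. So $w$ has a lift with a deep subsequence, and this lift is in $R_C$ by Lemma~\ref{deep}. In both cases $w\in R_M$.

Thus $M$ is an object of $\cc$, and $C\to M\to C'$ are morphisms, by (a). If $\sigma w$ is $n$-good, then $fw$ is $(n+1)$-good. This is clear for (b). For (a), extend the lift of $\sigma w$ to a lift $u$ of $w$ and consider $fu$. Hence $s(fw)\geq s(\sigma w)^+$, and so $r_M(fw)\geq r_M(\sigma w)^+$. Also $fR_M=hfR_C\subseteq R_M$. So $f\colon NM\to M$ is a morphism, as is $hc\colon1\to M$. The graded set $h(S)$ is closed under $f$, and $g_n(R_M)=h(g_nR_C)\subseteq h(S_n)$. Therefore $h$ factors through a substructure $(h(S),M)$ of $(S',C')$.

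It follows that strong epimorphisms of structures are surjective on all underlying sets. Given a strong epimorphism $h$, write $h=mq$, where $q$ is the coequalizer of the kernel pair of $h$. Then $q$ is surjective. Since kernel pairs are computed on underlying sets, $m$ is injective. So $m$ is invertible and $h$ is regular.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}(2)]
For $j=1,2$ consider the deep sequence $v^j=(f^{i+j}c)_i$, which makes sense in every structure. By Lemma~\ref{deep}, in $F0$ it defines a map $v^j\colon E\to T0$. Let $\cl$ be defined by the extended equation
\[ \big(g(v^1)=g(v^2)\big) \]
of arity $(0,I)$. We compute its interpretation in $A=(S,C)$. The degree $n$ component of $v^j_A\colon1\to A^E$ is given by the image of $v^j$ under the homomorphism $F0\to A^{D^{\otimes n}}$. The second component of that power is $N^nC$, which is the set $C$ with the same $f$ and $c$. So this image is the sequence $v^j$ of $C$. The second component of $g(v^j)_A$ is $c$, for both $j$. Hence $A\in\cl$ if and only if $g_n(v^1)=g_n(v^2)$ for all $n$.

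Let $X=(S^0,C^0)$ be any object and write $FX=(S,C)$. Then $C$ is freely generated from $C^0$ by $f\colon NC\to C$ and $c\colon 1\to C$. The set $S_n$ consists of the pairwise distinct elements
\[ f^kx\quad(k\in\NN,\ x\in S^0_{n+k}),\qquad f^kg_{n+k}(w)\quad(k\in\NN,\ w\in R_C). \]
Give $\NN$ the constant rank $\Omega$ and the full relation $R$. Freeness of $C$ yields a {\em depth} function $d\colon C\to\NN$ that vanishes on $C^0$ and on $c$, and satisfies $d(fx)=d(x)+1$. Call $w\in R_C$ {\em wild} if $d(w_i)\to\infty$, and in that case call the elements $f^kg_{n+k}(w)$ wild too. The sequences $v^1$ and $v^2$ are wild and distinct. In particular $FX\notin\cl$.

Let $q\colon FX\to B$ be the identity on $C$, and let it identify, for each pair $(n,k)$, all wild elements $f^kg_{n+k}(w)$ of $S_n$. These identifications are compatible with $f$, so $B$ is a structure and $q$ is a homomorphism. By the first paragraph, $B\in\cl$.

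Call a map $u\colon(S',C')\to TX$ of $\cv$ {\em tame} if:
\begin{enumerate}
\item[(T1)] $d(uw_i)$ is bounded in $i$ whenever $r_{C'}(w)\geq\omega$;
\item[(T2)] $uw$ is not wild for any $w\in R_{C'}$;
\item[(T3)] $u(S')$ contains no wild element.
\end{enumerate}
The unit $\eta_X$ is tame. We show that the tame maps form a virtual substructure. Condition (V1) is clear. For (V2), a sequence of rank $\geq\omega$ in a coproduct lies in one summand, which gives (T1). A sequence forced into $R$ by $(*)$ has a subsequence of rank $\geq\omega$, whose image has bounded depth; this gives (T2). Condition (T3) is clear.

For (V3$'$), by (V2) it is enough to show that $f\circ u^D$ and $g\circ u^E$ are tame when $u$ is. If $r_{NC'}(w)\geq\omega$, then $r_{C'}(\sigma w)\geq\omega$, because $\omega$ is a limit ordinal. So $f\circ u^D$ satisfies (T1). It satisfies (T2) and (T3) because $R_{NC'}=R_{C'}$, and because $f$ sends non-wild sequences and elements to non-wild ones. The second component of $g\circ u^E$ is the constant $c$. Its first component has the values $g_n(uw)$ with $w\in R_{C'}$, and these are not wild by (T2).

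By Lemma~\ref{virtual}, all standard terms $Y\to TX$ are tame. Let $(s=t)$ be a standard equation with input arity $X$ that holds in $\cl$. It holds in $B$, so $qs=qt$. As $q$ is injective on $C$ and on non-wild elements, (T3) gives $s=t$. So the equation holds in all structures.
\end{proof}

\begin{rem}
This base is a regular category, so regularity of $\cv$ is not enough in Theorem~\ref{elim}(4). Indeed, given a surjection from an object of $\cc$ onto a set, take the images of $R$ and of the relations $r\geq\alpha$ for successor ordinals $\alpha$. They satisfy $(*)$, by lifting separately on the disjoint sets $J_n$, $n\geq1$. So the strong epimorphisms of $\cc$ are the maps that are surjective on elements and on each of these relations, and such maps are stable under pullback.
\end{rem}

\end{document}
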